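\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\begin{document}

\title{The role of the $D^*K^*$--$D_s^*\rho$ cancellation in the production of $T_{c\bar s0}(2900)^0$ in the process $B^-\to D_s^+K^-\pi^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large $T_{c\bar s0}(2900)$ peak has been predicted in $B^-\to D_s^+K^-\pi^-$ from $D^*K^*$ and $D_s^*\rho$ rescattering, and lattice QCD has since placed this state in a flavor sextet. We show that the weak vertex behind the prediction is a pure $\overline{\bf 15}$, so that the two loops cancel for a sextet, and we bound what is left by the SU(3) breaking in the loops. First, we derive the optimal unitarity bound on the spectrum at each mass, for arbitrary interactions in both representations. Second, for any causal rescattering in the sextet, we prove that the integrated yield is bounded by $\int ds\,(\rho_1-\rho_2)^2/(\rho_1+\rho_2)$, where $\rho_{1,2}$ are the two phase-space densities. Neither bound depends on the mass or width of the state, or on the common subtraction constant. With the vertex and loops of the earlier prediction, the branching fraction summed over all inelastic modes is at most $4.7\times10^{-6}$, while that prediction corresponds to $3.1\times10^{-5}$ in $D_s^+\pi^-$ alone. With the $\rho$ and $K^*$ widths included, the peak is at least seven times lower than predicted. The loops do not cancel in $\bar B^0\to D_s^+\bar K^0\pi^-$ and $\bar B^0\to D_s^+K^-\pi^0$, which become the better search channels.
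\end{abstract}

\maketitle

\section{Introduction}

Many of the exotic candidates found after the $X(3872)$~\cite{X3872} lie close to two-hadron thresholds~\cite{Guo}. In the open-charm sector, the LHCb Collaboration first observed the $T_{cs0}(2870)^0$ in $B^+\to D^+D^-K^+$~\cite{LHCb1}. It then observed the $T_{c\bar s0}(2900)^{0,++}$ in $B\to\bar DD_s\pi$~\cite{LHCb2}. The neutral state, denoted by $T^0$ below, has
\begin{equation}
\begin{aligned}
m_T&=(2892\pm14\pm15)~{\rm MeV},\\
\Gamma_T&=(119\pm26\pm13)~{\rm MeV}.
\end{aligned}
\end{equation}

This mass lies between the $D_s^*\rho$ and $D^*K^*$ thresholds, and the structure has been explained by the coupling of these two channels~\cite{MBO,MO,Duan1}. In the hidden-gauge model both diagonal tree-level potentials are negligible, and the attraction comes from the transition between the channels~\cite{MO}. Recently, a lattice calculation at the SU(3) point, with $m_\pi\approx700$~MeV, found a $0^+$ resonance in the flavor ${\bf 6}$ and identified it with both LHCb states. The same calculation found only weak interactions in the $\overline{\bf 15}$~\cite{Yeo}.

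Lyu \textit{et al.}~\cite{Lyu} proposed to search for $T^0$ in $B^-\to D_s^+K^-\pi^-$. They produce $D^{*0}K^{*0}$ and $D_s^{*+}\rho^-$ with equal amplitudes, treat $T^0$ as a $D^*K^*$ molecule with a small coupling to $D_s^*\rho$, and find a prominent peak. A fit to the Belle $D_sK$ spectrum~\cite{Belle1} gives them $\Gamma_{D_s\pi}=10.45$~MeV. The $D^*K^*$ mechanism was later applied to $B^-\to K^-D^0K^0$, with the strength left as a fit parameter~\cite{Duan2}. The SU(3) analyses of Refs.~\cite{topo1,topo2} express such rates through unknown topological amplitudes.

In this work we determine how large the signal from the vertex of Ref.~\cite{Lyu} can be if $T$ is a sextet. We find that the two loops cancel. A similar difference of two loops is familiar from $a_0$--$f_0$ mixing~\cite{Achasov}, and the effect of the companion-channel interaction on isospin breaking was studied in Ref.~\cite{Dong}. Our tools, impedance matching and sum rules for passive systems~\cite{Bernland}, are also standard. To our knowledge, the cancellation in this decay and the two bounds, Eqs.~(\ref{B1}) and (\ref{B2}), are new.

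In Sec.~\ref{sec2} we analyze the vertex and derive the bounds. They are evaluated in Sec.~\ref{sec3}, and Sec.~\ref{sec4} contains our conclusions.

\section{Formalism}\label{sec2}

\subsection{The flavor structure of the production vertex}

Consider $b\to c\bar ud$ with a spectator $\bar q$. External $W$ emission gives the pairs $(c\bar q)(d\bar u)$ with weight $C=3$, and internal emission gives $(c\bar u)(d\bar q)$ with weight 1. An $s\bar s$ pair splits one of the two into a vector meson and an antikaon. With the mesons taken as the entries of the $q\bar q$ matrix, the hadronized states are
\begin{align}
H_{B^-}={}&(C+1)\left[D^{*0}K^{*0}+D_s^{*+}\rho^-\right]K^-,\label{Hm}\\
H_{\bar B^0}={}&\left[D^{*0}K^{*0}+C\,D_s^{*+}\rho^-\right]\bar K^0\nonumber\\
&+\left[C\,D^{*+}K^{*0}+D_s^{*+}(d\bar d)\right]K^-.\label{H0}
\end{align}
Each term is multiplied by $\mathcal Q\,\vec\epsilon_1\cdot\vec\epsilon_2$ with constant $\mathcal Q$. Equation~(\ref{Hm}) is the vertex of Ref.~\cite{Lyu}.

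We label $D^*K^*$ and $D_s^*\rho$ by $i=1,2$ and project on isospin one. The vectors of primary amplitudes are then
\begin{equation}\label{P}
\mathbf P=\mathcal Q\times\begin{cases}
(4,4), & B^-\to K^-T^0,\\
(1,3), & \bar B^0\to\bar K^0T^0,\\
(3,1)/\sqrt2, & \bar B^0\to K^-T^+.
\end{cases}
\end{equation}

The states $D^{*0}K^{*0}=(c\bar u)(d\bar s)$ and $D_s^{*+}\rho^-=(c\bar s)(d\bar u)$ differ by the exchange of their antiquarks. Two antiquarks form an antisymmetric ${\bf 3}$ or a symmetric $\bar{\bf 6}$, and
\begin{equation}
{\bf 3}\otimes{\bf 3}={\bf 6}\oplus\bar{\bf 3},\qquad
{\bf 3}\otimes\bar{\bf 6}=\overline{\bf 15}\oplus\bar{\bf 3}.
\end{equation}
The flavor $d\bar u\bar s$ does not occur in a $\bar{\bf 3}$. Hence the ${\bf 6}$ and the $\overline{\bf 15}$ are the vectors
\begin{equation}
e_6=\frac{(1,-1)}{\sqrt2},\qquad e_{15}=\frac{(1,1)}{\sqrt2}.
\end{equation}
The $B^-$ vertex is proportional to $e_{15}$, so \emph{it cannot produce a sextet in the SU(3) limit}. This statement does not depend on the phase convention, since a rephasing of a meson changes $\mathbf P$ and $e_6$ together.

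Reference~\cite{Lyu} misses this cancellation because it uses the couplings $g_1=8809$~MeV and $g_2=2007$~MeV, and varies only their relative phase. Such unequal moduli cannot come from a purely off-diagonal potential $v$. At a pole one would have $g_1=vG_2g_2$ and $g_2=vG_1g_1$, where $G_i$ are the loop functions. It follows that $g_1^2G_1=g_2^2G_2$. These couplings would therefore need $|G_2/G_1|=19$, whereas the loops give about 1.15 at $m_T$.

\subsection{The bound on the $T_{c\bar s0}(2900)$ signal at fixed mass}

The loop function of two mesons with masses $M_i$ and $m_i$ is
\begin{equation}\label{G}
16\pi^2G_i=a+2+\int_0^1\!dx\,\ln\frac{xM_i^2+\bar xm_i^2-x\bar xs}{\mu^2},
\end{equation}
with $\bar x=1-x$ and $s\to s+i0$. As in Ref.~\cite{Lyu}, $a$ and $\mu$ are the same in both channels. We define $G={\rm diag}(G_i)$ and $\rho_i=-{\rm Im}\,G_i$.

We use the on-shell Bethe--Salpeter equation with a symmetric kernel $U(s)$. The other channels, such as $D_s\pi$ and $DK$, are eliminated into $U$ and are called inelastic. Unitarity then requires ${\rm Im}\,U\le0$. The sum of all rescatterings is
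\begin{equation}
\psi=(G^{-1}-U)^{-1}\mathbf P,
\end{equation}
and $\psi_i/G_i$ is the full amplitude for producing channel $i$. Taking the imaginary part of $\psi^\dagger(G^{-1}-U)\psi=\psi^\dagger\mathbf P$ gives the optical theorem,
\begin{equation}\label{opt}
-{\rm Im}\,(\mathbf P^\dagger\psi)=\sum_i\rho_i\left|\frac{\psi_i}{G_i}\right|^2-\psi^\dagger({\rm Im}\,U)\psi .
\end{equation}
The last term is the spectrum of the inelastic channels.

Let the interaction that generates $T$ act along a real unit vector $n$, so that
\begin{equation}\label{U}
U=\frac{nn^T}{w(s)}+U_\perp(s),\qquad U_\perp n=0,
\end{equation}
with ${\rm Im}\,w\ge0$ and ${\rm Im}\,U_\perp\le0$. Every SU(3)-symmetric kernel has this form with $n=e_6$, and $U_\perp$ is then the $\overline{\bf 15}$ interaction. The physical masses are kept in $G_i$. The $T$ signal, summed over its inelastic modes, is
\begin{equation}
Y_T=\frac{{\rm Im}\,w}{|w|^2}\,|n^T\psi|^2 .
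\end{equation}
The $D_s\pi$ signal is a part of $Y_T$. We also need
\begin{equation}
\mathbf F=(1-U_\perp G)^{-1}\mathbf P,
\end{equation}
the continuum amplitude with $T$ switched off. This is the quantity that Ref.~\cite{Lyu} normalizes to $\mathcal B(B^-\to D^{*0}K^{*0}K^-)$.

\emph{First bound.} For any number of channels with $\rho_i>0$, and for all $w$ and $U_\perp$,
\begin{equation}\label{B1}
Y_T\le\frac14\Big|\sum_in_iG_iF_i\Big|^2\sum_i\frac{n_i^2}{\rho_i}.
\end{equation}
The bound is optimal.

To prove it, define $\tilde G=(G^{-1}-U_\perp)^{-1}$ and $\chi=\tilde Gn$, and put $\tilde\rho=-{\rm Im}\,(n^T\chi)$. Since $\tilde G\mathbf P=G\mathbf F$, summing the rank-one interaction gives
\begin{equation}\label{YT}
Y_T=\frac{|n^TG\mathbf F|^2\,{\rm Im}\,w}{|w-n^T\chi|^2}
\le\frac{|n^TG\mathbf F|^2}{4\tilde\rho}.
\end{equation}
Here we used $|w-n^T\chi|^2\ge({\rm Im}\,w+\tilde\rho)^2\ge4\tilde\rho\,{\rm Im}\,w$.

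Next put $\varphi=G^{-1}\chi=n+U_\perp\chi$, so that $n^T\varphi=1$. We apply Eq.~(\ref{opt}) with source $n$ and kernel $U_\perp$, and then the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{CS}
\tilde\rho\ge\sum_i\rho_i|\varphi_i|^2\ge\Big(\sum_i\frac{n_i^2}{\rho_i}\Big)^{-1},
\end{equation}
which proves Eq.~(\ref{B1}).

For equality, choose $\varphi_i\propto n_i/\rho_i$ with $n^T\varphi=1$, and let $\chi=G\varphi$. Then ${\rm Im}\,\chi\propto n$, so the part $\chi_\perp$ orthogonal to $n$ is real. There is thus a real symmetric $U_\perp$ with $U_\perp n=0$ and $U_\perp\chi_\perp=\varphi-n$; if $\chi_\perp=0$, one takes the limit $U_\perp\to\infty$. This saturates Eq.~(\ref{CS}), and $w=(n^T\chi)^*$ saturates Eq.~(\ref{YT}).

For the $B^-$ vertex and $n=e_6$, both $\mathbf P$ and the range of $U_\perp$ lie along $e_{15}$. Therefore $F_1=F_2\equiv F$, and
\begin{equation}\label{B1s}
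Y_T\le\frac{|F|^2}{16}\,|G_1-G_2|^2\left(\frac1{\rho_1}+\frac1{\rho_2}\right).
\end{equation}
The constant $a$ has dropped out, together with every parameter of $T$.

\subsection{The bound on the integrated yield}

Equation~(\ref{B1s}) allows the best interaction to be chosen separately at each mass, and it is empty where some $\rho_i$ vanishes. Causality gives a finite bound on the whole yield.

As in Ref.~\cite{Lyu}, we now keep only the rescattering through $T$. Thus $U_\perp=0$, $n=e_6$ and $\mathbf P=(P,P)$ with constant $P$. We require only that $w(z)$ be analytic, with ${\rm Im}\,w\ge0$, for ${\rm Im}\,z>0$. This covers contact potentials, any number of bare poles, and loops of inelastic channels. It therefore covers bound states, virtual states, cusps and resonances.

Define
\begin{equation}
G_\pm=\frac{G_1\pm G_2}{2},\quad\rho_\pm=\frac{\rho_1\pm\rho_2}{2},\quad t=\frac1{w-G_+}.
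\end{equation}
Equation~(\ref{YT}) becomes $Y_T=2|P|^2|G_-t|^2\,{\rm Im}\,w$. If $t$ has a real pole $s_b$ with residue $R_b$ below both thresholds, we count the bound state by adding $2\pi|P|^2G_-^2R_b\,\delta(s-s_b)$ to $Y_T$.

\emph{Second bound.} For every such $w$,
\begin{equation}\label{B2}
\int ds\,Y_T\le|P|^2\int ds\,\frac{(\rho_1-\rho_2)^2}{\rho_1+\rho_2}.
\end{equation}

For the proof, let $\sigma=\rho_-^2/\rho_+$, with $\sigma=0$ where $\rho_+=0$. It is integrable, because $\rho_+\to1/16\pi$ and $\rho_-=O(1/s)$. For ${\rm Im}\,z>0$ define
\begin{align}
\Phi(z)&=\frac1\pi\int\frac{\sigma(s)\,ds}{z-s}+G_-(z)^2\,t(z),\\
\langle f\rangle&=\frac{{\rm Im}\,z}{\pi}\int\frac{f(s)\,ds}{|z-s|^2}.
\end{align}
The dispersion relation for the loops gives ${\rm Im}\,G_\pm=-\langle\rho_\pm\rangle$. Hence
\begin{equation}
G_-=G_-^*-2i\langle\rho_-\rangle,\quad
-{\rm Im}\,t=|t|^2\left({\rm Im}\,w+\langle\rho_+\rangle\right),
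\end{equation}
and therefore
\begin{equation}
\begin{aligned}
-{\rm Im}\,(G_-^2t)={}&|G_-t|^2\left({\rm Im}\,w+\langle\rho_+\rangle\right)\\
&+2\langle\rho_-\rangle\,{\rm Re}\,(G_-t).
\end{aligned}
\end{equation}
Adding $\langle\sigma\rangle$ completes a square,
\begin{equation}\label{sq}
-{\rm Im}\,\Phi=|G_-t|^2\,{\rm Im}\,w+\Big\langle\rho_+\Big|G_-(z)t(z)+\frac{\rho_-}{\rho_+}\Big|^2\Big\rangle\ge0 .
\end{equation}

Now let $z=iy$ with $y\to\infty$. By Eq.~(\ref{G}), $G_-\to0$. It is thus the unsubtracted dispersion integral of $\rho_-$, and $G_-=O(\ln y/y)$. Also $|t|\le1/\langle\rho_+\rangle\to32\pi$. Hence $z\Phi(z)\to\pi^{-1}\int\sigma\,ds$.

We use the following form of the Nevanlinna theorem~\cite{Akhiezer}. A function that is analytic in the upper half plane, with ${\rm Im}\,\Phi\le0$ and $y|\Phi(iy)|$ bounded, equals $\int d\nu(s)/(z-s)$ for a positive measure $\nu$ of total mass $\lim iy\Phi(iy)$.

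The absolutely continuous part of $\nu$ has the density $-{\rm Im}\,\Phi(s+i0)/\pi$. By Eq.~(\ref{sq}), this is at least $|G_-t|^2\,{\rm Im}\,w/\pi$. Each bound state is an atom of $\nu$ with weight $G_-^2R_b$. Thus $\int Y_T\,ds\le2|P|^2\int\sigma\,ds$, which is Eq.~(\ref{B2}).

The constant in Eq.~(\ref{B2}) cannot be lowered much in general. Take equal reduced masses $\mu_r$ and a small threshold splitting $\Delta E$. Then $G_i$ is a common constant plus a term proportional to the binding momentum $\kappa_i$. A bound state with
\begin{equation}
(\kappa_1,\kappa_2)=\sqrt{2\mu_r\Delta E}\,(\cosh x,\sinh x)
\end{equation}
and $R_b=1/|G_+'|$ supplies the fraction $\frac{15\pi}{32}(e^{-x}-e^{-5x})$ of the right-hand side. The maximum of this fraction is $\frac{3\pi}{8}5^{-1/4}=0.79$.

\subsection{Invariant Mass Distribution}

The spectrum $Y_T$ is related to the branching fraction by
\begin{equation}\label{dB}
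\frac{d\mathcal B_T}{ds}=\mathcal N\,p_K(s)\,Y_T(s),\qquad
\mathcal N=\frac{3}{8\pi^2M_B^2\Gamma_B},
\end{equation}
where $p_K$ is the kaon momentum in the $B$ rest frame. The factor 3 is the polarization sum, which Ref.~\cite{Lyu} also uses to fix $\mathcal Q$. We include it both in our bounds and in the spectrum of that work. In our notation the latter is
\begin{equation}\label{Yold}
Y_{\rm old}=\frac{|P|^2\,|g_1G_1+g_2G_2|^2\,m_T\Gamma_{D_s\pi}}{|s-m_T^2+im_T\Gamma_T|^2}\,
\frac{\rho_{D_s\pi}(s)}{\rho_{D_s\pi}(m_T^2)}.
\end{equation}

For the evaluation we use Eq.~(\ref{G}) in the closed form
\begin{equation}\label{Gc}
\begin{aligned}
\hat G_i\equiv16\pi^2G_i={}&a+\ln\frac{M_im_i}{\mu^2}+\frac{M_i^2-m_i^2}{s}\ln\frac{M_i}{m_i}\\
&+\frac{2M_im_i}{s}(\theta-i\pi)\sinh\theta .
\end{aligned}
\end{equation}
Here $\cosh\theta=(s-M_i^2-m_i^2)/(2M_im_i)$, with ${\rm Re}\,\theta\ge0$ and $0\le{\rm Im}\,\theta\le\pi$.

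\section{Numerical results}\label{sec3}

All numbers below follow from the closed formulas above, and no fit is made. We take $a=-1.474$, $\mu=1.5$~GeV and $\mathcal Q^2=1.71\times10^{-13}$ from Ref.~\cite{Lyu}. The other inputs are~\cite{PDG}, in GeV,
\begin{equation}
\begin{aligned}
(M_1,m_1)&=(2.00685,\,0.89555),\\
(M_2,m_2)&=(2.1122,\,0.77511),\\
(M_B,\Gamma_B)&=(5.27934,\,4.018\times10^{-13}).
\end{aligned}
\end{equation}
With $P=4\mathcal Q$, they give $\mathcal N|P|^2=9.28\times10^{-3}~{\rm GeV}^{-3}$. The uncertainty of this normalization cancels in every comparison with Ref.~\cite{Lyu}.

We first evaluate Eq.~(\ref{B2}) with sharp masses, that is, with the loops of Ref.~\cite{Lyu}. Then $\rho_i=\sqrt{\lambda_i}/(16\pi s)$ for $s>s_i$, where $\lambda_i=(s-s_i)(s-u_i)$, $s_i=(M_i+m_i)^2$ and $u_i=(M_i-m_i)^2$. Moreover, $\lambda_2-\lambda_1=b(s_0-s)$. In GeV$^2$,
\begin{equation}
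\begin{aligned}
s_1&=8.42393,&u_1&=1.23499,&b&=0.46546,\\
s_2&=8.33656,&u_2&=1.78781,&s_0&=9.6695 .
\end{aligned}
\end{equation}
Put $\Delta=s_1-s_2$ and $c=\sqrt{s_1-u_2}/s_2$. We write the integral in Eq.~(\ref{B2}) as $I/16\pi$ and bound $I$ in three ranges.

For $s_2<s<s_1$, the integrand is $\sqrt{\lambda_2}/s\le c\sqrt{s-s_2}$. This range contributes at most $\frac23c\Delta^{3/2}$.

Above $s_1$, the integrand is $(\lambda_1-\lambda_2)^2/[s(\sqrt{\lambda_1}+\sqrt{\lambda_2})^3]$. For $s_1<s<s_0$ we have $0\le\lambda_2-\lambda_1\le\Delta(s_1-u_2)$ and $\lambda_i\ge(s_1-u_2)(s-s_i)$. This range contributes at most
\begin{equation}
c\Delta^2\int_0^\infty\frac{dx}{(\sqrt x+\sqrt{x+\Delta})^3}=\frac25c\Delta^{3/2}.
\end{equation}

For $s>s_0$ we have $\lambda_1\ge\lambda_2$ and $s-s_0\le s-s_2\le s-u_2$. The integrand is then at most $b^2/[8s(s-u_2)]$. Altogether,
\begin{equation}
I\le\frac{16}{15}c\Delta^{3/2}+\frac{b^2}{8u_2}\ln\frac{s_0}{s_0-u_2}=0.01161~{\rm GeV}^2 .
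\end{equation}
Above the $D_s\pi$ threshold $p_K\le2.19$~GeV, so Eq.~(\ref{dB}) gives
\begin{equation}\label{main}
\mathcal B(B^-\to K^-T^0,\ T^0\to{\rm inelastic})\le4.7\times10^{-6}.
\end{equation}

For comparison, at $s=m_T^2$ the sharp-mass loops are $\hat G_1=-1.156$ and $\hat G_2=-1.323-0.159i$, and $p_K=1.804$~GeV. In the narrow-width approximation, Eq.~(\ref{Yold}) then gives
\begin{equation}
\begin{aligned}
\mathcal B_{\rm old}(B^-\to K^-T^0)&=\pi\mathcal N|P|^2p_K|g_1G_1+g_2G_2|^2\\
&=3.5\times10^{-4}.
\end{aligned}
\end{equation}
Almost all of this is inelastic, so it exceeds Eq.~(\ref{main}) by a factor of about 70. The $D_s^+\pi^-$ part is $3.1\times10^{-5}$ for the fitted $\Gamma_{D_s\pi}=10.45$~MeV, and $1.3\times10^{-5}$ for the initial value of 4.45~MeV. Both exceed the bound on the sum of all modes.

The fitted prediction is 17\% of $\mathcal B(B^-\to D_s^+K^-\pi^-)=1.80\times10^{-4}$, whereas Eq.~(\ref{main}) allows 2.6\%. With the $D_s\pi$ branching ratio of Ref.~\cite{Lyu}, it allows about 0.2\%.

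The different widths of $\rho$ and $K^*$ also break the symmetry. We include them by replacing $m_i\to m_i-i\Gamma_i/2$ in Eq.~(\ref{Gc}), with $\Gamma_{K^*}=47.3$~MeV and $\Gamma_\rho=149.1$~MeV. By Eq.~(\ref{G}), both $\rho_i$ are then positive. Table~\ref{tab} shows Eq.~(\ref{B1s}) for $|F|=4\mathcal Q$, which holds for any $\overline{\bf 15}$ interaction.

At $m_T$ the predicted $D_s\pi$ peak is 7.2 times the bound on all inelastic modes, and 60~MeV higher it is 14 times the bound. Simpson's rule over the tabulated range gives about $3.5\times10^{-6}$ for the bound and $2.0\times10^{-5}$ for the prediction. The entries below threshold are the most sensitive to the prescription for the widths.

\begin{table*}
\caption{Loop functions with finite widths, and $d\mathcal B/d\sqrt s$ in units of $10^{-5}~{\rm GeV}^{-1}$. The bound refers to all inelastic modes. The last column is the $D_s^+\pi^-$ signal of Ref.~\cite{Lyu}, calculated with its sharp-mass loops and $\Gamma_{D_s\pi}=10.45$~MeV.}\label{tab}
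\begin{ruledtabular}
\begin{tabular}{cccccc}
$\sqrt s$ (GeV)&$p_K$ (GeV)&$\hat G_1$&$\hat G_2$&Bound, Eq.~(\ref{B1s})&Eq.~(\ref{Yold})\\ \hline
2.772&1.871&$-0.649-0.064i$&$-0.617-0.196i$&1.46&0.92\\
2.832&1.838&$-0.816-0.090i$&$-0.757-0.266i$&1.97&3.81\\
2.892&1.804&$-1.078-0.193i$&$-0.898-0.406i$&2.26&16.3\\
2.952&1.770&$-1.212-0.526i$&$-0.973-0.599i$&0.86&12.0\\
3.012&1.735&$-1.185-0.767i$&$-0.983-0.779i$&0.41&5.18\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Equation~(\ref{B1}) also shows how far the assumptions can be relaxed. Let $n\propto(1,-\zeta)$ and $F_2=rF_1$, with $|F_1|=4\mathcal Q$. At $s=m_T^2$,
\begin{equation}\label{rz}
\frac{16\pi^2Y_T}{|F_1|^2}\le\frac{|\hat G_1-\zeta r\hat G_2|^2\,(5.17+2.47\zeta^2)}{4(1+\zeta^2)^2},
\end{equation}
while the predicted peak corresponds to 0.266. For $r=1$, the peak cannot be reached for any $0.6\le\zeta\le3$. For $\zeta=1$, it cannot be reached for any $0.4\le r\le1.7$. These ranges refer to $a=-1.474$. A 30\% departure from the sextet couplings, or from the equality of the two production amplitudes, therefore does not restore the peak.

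We now turn to the neutral decays. For $U_\perp=0$, the signal is $|P_1G_1-P_2G_2|^2$ times a factor common to all three modes. By Eq.~(\ref{P}), the $T$ terms in $D_s^+K^-\pi^-$, $D_s^+\bar K^0\pi^-$ and $D_s^+K^-\pi^0$ are in the ratio
\begin{equation}
16|G_1-G_2|^2:|G_1-3G_2|^2:\tfrac12|3G_1-G_2|^2 ,
\end{equation}
whatever the line shape of $T$. At $m_T$ this is $1:9.6:2.7$ with sharp masses and $1:3.0:2.2$ with the widths. In Ref.~\cite{Lyu} the first two modes have nearly equal production strength.

The total rate of $\bar B^0\to D_s^+\bar K^0\pi^-$ is about half that of the $B^-$ mode~\cite{Belle2}, which increases its advantage in fit fraction. Note also that, by Eq.~(\ref{H0}), the measured decay $\bar B^0\to D^{*+}K^{*0}K^-$ feeds the still unobserved $T^+$ rather than $T^0$. It thus normalizes the $D_s^+K^-\pi^0$ mode.

Finally, Eq.~(\ref{main}) includes $T^0\to D^0K^0$. Reference~\cite{Duan2} extracts a fit fraction of $(9.7\pm3.9)\%$ for this mode from Belle~II data~\cite{BelleII}, which corresponds to several times $10^{-5}$. If it is confirmed, it cannot come from a sextet produced by the vertex of Eq.~(\ref{Hm}).

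\section{Conclusions}\label{sec4}

The vertex used to predict the $T_{c\bar s0}(2900)^0$ peak in $B^-\to D_s^+K^-\pi^-$ is orthogonal to the flavor sextet in which lattice QCD places the state. The signal then arises only from the difference of the $D^*K^*$ and $D_s^*\rho$ loops. We have bounded it optimally at each mass by unitarity, and in total by causality, without using any parameter of the state.

The bounds lie about a factor of seven below the predicted $D_s\pi$ signal, even if all inelastic decays go to $D_s\pi$. For a sextet, the fit of Ref.~\cite{Lyu} therefore does not determine $\Gamma_{D_s\pi}$. Its description of the $D_sK$ threshold enhancement is not affected, since the center of the $T$ band projects on $3.62<M_{D_sK}<4.82$~GeV.

The inequalities are exact within the coupled-channel formalism, but the numbers are not limits derived from QCD alone. They rest on the sextet assignment, on a flavor-symmetric kernel, and on the constant vertex with $P_1=P_2$ of Ref.~\cite{Lyu}. That equality is not imposed by any symmetry of QCD, and Eq.~(\ref{rz}) covers departures from it. As in that work, we have not included the direct production of $T$ or its formation from a primary $D_s\pi$ pair. Nonresonant $\overline{\bf 15}$ transitions belong to the background.

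A measurement of $B^-\to D_s^{*+}\rho^-K^-$ near threshold would test the vertex directly. If the vertex holds, LHCb and Belle~II have better prospects of finding the $T_{c\bar s0}(2900)$ in $\bar B^0\to D_s^+\bar K^0\pi^-$, and its singly charged partner in $\bar B^0\to D_s^+K^-\pi^0$.

\end{document}
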